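\documentclass[11pt,reqno]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\ve}{\varepsilon}
\newcommand{\rmd}{{\rm d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wP}{\widetilde{\Phi}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{Stability of Twisting from Brouwer's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the local stability of twisting theorem of Drivas, Elgindi and Jeong. Any non-autonomous Hamiltonian flow on an annulus that stays close, in an integral sense, to a steady flow near two orbits of different periods has linearly growing diameter in the universal cover and linearly growing gradient in $L^1$. The proof uses Euler's method for ODEs and Brouwer's fixed point theorem, and it needs no bound on the velocity. We also show that the global version of the theorem and the key lemma of the original proof are false as stated, and we prove a weaker global estimate with the same rate.
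\end{abstract}

\tableofcontents

\section{Introduction}

A small error in a velocity field, acting for a long time, can carry a particle anywhere. Whatever survives such errors must therefore be a collective property of the particles. Shearing is a natural candidate. Under the steady velocity $(V(y),0)$ on the periodic channel, a vertical line of dye is drawn out into the graph $x=tV(y)$, which wraps around the channel more and more. One may ask whether a small, incompressible, but otherwise arbitrary time-dependent perturbation can prevent this.

Drivas, Elgindi and Jeong \cite{DEJ} called this behavior \textit{twisting} and formulated the theorem that it is stable. Here is its simplest instance. We write $\T=\R/2\pi\mathbb{Z}$, $\Phi$ for the flow map, and $\wP$ for its lift to the universal cover, starting from the identity.

\begin{theorem}\label{thm:intro}
Let $M=\T\times[0,1]$ and let $V$ be smooth and non-constant. There are $\ve_0,c>0$ with the following property. If $u$ is smooth, divergence-free and tangent to $\partial M$, and $\|u(\cdot,t)-(V,0)\|_{L^1}\le\ve_0$ for all $t$, then
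\[
\max_{y}\wP_1(x_0,y,t)-\min_{y}\wP_1(x_0,y,t)\ge c|t|\qquad\text{for all }x_0,t\in\R .
\]
In particular, $\|\nabla\Phi(\cdot,t)\|_{L^1}\ge 2\pi c|t|$.
\end{theorem}

The general statement is Theorem \ref{thm:local} below, which is the local stability theorem \cite[Theorem 2.2]{DEJ} with one hypothesis removed.\footnote{Statement numbers refer to the arXiv version of \cite{DEJ}.} Our purpose is to give a short and complete proof of it.

The idea is as follows. The flux through a horizontal strip $a\le y\le b$ is the difference between the values of the stream function on its two sides. We show that some particle from the line of dye, found in the strip at the final time, has traveled at least as far as this flux predicts. After discretizing time, the particles that end at height $s$ become the critical points of an explicit function $S(s,\cdot)$ on $\R^{2N}$, and the distance they travel is $\partial_sS$. The claim is then a mean value inequality for $S$ between $s=a$ and $s=b$, which follows from Brouwer's theorem. No crossings of curves are counted. Since every vertical line is stretched, gradient growth is obtained by integrating in $x_0$.

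\begin{remark}[On generating functions]
The method comes from symplectic topology. The function $S$ is a discretized action, in the spirit of Chaperon's broken geodesics \cite{Ch84,LS}. Experts will recognize Lemma \ref{lem:wind} as a form of the properties of the graph selector of Sikorav and Chaperon \cite{Ch91,PPS}. The closest results we know are those of Viterbo \cite{V1,V2} and Polterovich \cite{P}, who obtain orbits or invariant measures with large rotation from the values of a Hamiltonian on Lagrangian submanifolds. The gradient flow in Lemma \ref{lem:mv} is a finite-dimensional version of Floer's continuation argument \cite{F}. We use no result from these works. What we add is the application to twisting, and a direct proof of the required inequality which needs no exact generating function, minimax or homology.
\end{remark}

\subsection{On the original proof and the global estimates}

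The theorem of \cite{DEJ} was designed for the two-dimensional Euler equation, where it extends a mechanism of Nadirashvili \cite{N} that relied on invariant boundaries. It has been applied to the Vlasov--Poisson system by Tae \cite{T}, its methods have been used for vortex patches by Brownfield \cite{B}, and it is surveyed in \cite{E}. We know of no proof other than the original one, which estimates the winding averaged over a mass of particles.

That approach also led to global estimates. For a strictly monotone shear and a perturbation of size $\ve$ in $L^2$, Theorem 1.1 of \cite{DEJ} asserts that
\begin{align}
\|\Phi_2(\cdot,t)-y\|_{L^2}&\le C\sqrt\ve\,\log(1+|t|),\label{eq:vert}\\
\|\wP_1(\cdot,t)-x-tV(\Phi_2(\cdot,t))\|_{L^2}&\le C\sqrt\ve\,|t|,\label{eq:hor}
\end{align}
with $C=C(V)$. Theorems 2.5 and 2.10 there assert such bounds under a weaker, time-averaged hypothesis. \textit{We do not prove these estimates, because they are false.} Proposition \ref{prop:bucket} gives an explicit counterexample to both. The averaged winding estimate \cite[Lemma 2.7]{DEJ}, on which the original proofs of both the local and the global theorem rest, is false as well (\S\ref{sec:stir}). Thus the argument below also repairs the local theorem. In Theorem \ref{thm:global} we show that \eqref{eq:hor} becomes true if the integrand is replaced by its minimum over horizontal strips of width $\sqrt\ve$.

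Consequences drawn from the statement of the local theorem alone are unaffected. Several applications in \cite{DEJ} (aging, wandering, SQG and vortex patches) use more, namely sets of positive measure with different winding. We do not reprove those results. Nor do we contradict them, since our examples are prescribed velocity fields, not constructed to solve a fluid equation.

\section{Twisting Near Two Periodic Orbits}

Let $M$ be a smooth compact annulus, either a planar domain or the periodic channel. Let $\psi$ be smooth on $M\times\R$ and, at each time, constant on each boundary circle. Its flow is defined by
\[
\frac{\rmd}{\rmd t}\Phi(z,t)=u(\Phi(z,t),t),\qquad \Phi(z,0)=z,\qquad u=\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi).
\]
We identify $M$ with a fixed bounded fundamental domain in its universal cover. Following \cite{DEJ}, the flow is \textit{twisting} if $\wP(M,t)$ has unbounded diameter as $|t|\to\infty$.

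\subsection{The local stability theorem}

\noindent\textbf{Assumption 1.} The smooth autonomous stream function $\psi_*$ has two non-contractible periodic orbits with different periods, both contained in the open set $\mathsf A\subset M$.\footnote{In \cite{DEJ} these are called level sets with distinct travel times; our wording follows \cite{T}. If one of the level sets is a smooth curve through a stagnation point, Sard's theorem gives non-contractible orbits arbitrarily near it, with arbitrarily long periods, so the assumption still holds.}

\medskip

As in \cite{DEJ}, the perturbation is measured only on $\mathsf A$ and only on average in time:
\[
\|\psi-\psi_*\|_{\mathsf A}:=\sup_{T\ne0}\frac1T\int_0^T\Big(\|\psi(t)-\psi_*\|_{L^1(\mathsf A)}+\|\nabla^\perp\psi(t)\cdot\nabla\psi_*\|_{L^1(\mathsf A)}\Big)\rmd t .
\]

\begin{theorem}[Local Stability of Twisting]\label{thm:local}
Let $\psi_*$ satisfy {\rm\textbf{Assumption 1}}. There is $\ve_0>0$, depending only on $\psi_*|_{\mathsf A}$, and there are $c,C>0$, independent of $\psi$, such that $\|\psi-\psi_*\|_{\mathsf A}\le\ve_0$ implies, for all $t\in\R$,
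\begin{itemize}
\item ${\rm diam}\,\wP(M,t)\ge c|t|-C$;
\item $\|\nabla\Phi(\cdot,t)\|_{L^1}\ge c|t|$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{DEJ} the second conclusion is stated for velocities bounded uniformly in time. This is not needed here. Any other lift differs from $\wP$ by a deck translation, so the first conclusion holds for all lifts.
\end{remark}

\subsection{Proof of the local stability theorem}

We begin with a mean value inequality in finite dimensions. Here $\nabla$ denotes the gradient in $(p,q)$ only.

\begin{lemma}\label{lem:mv}
Let $S(s,p,q)=p\cdot q+f(s,p,q)$ on $[a,b]\times\R^N\times\R^N$, where $a<b$ and $f$ is smooth with bounded first derivatives. Suppose that $\partial_sS<m$ at every point where $\nabla S=0$. Then there are $p_a,p_b\in\R^N$ such that
\[
S(b,p_b,0)-S(a,p_a,0)<m(b-a).
\]
\end{lemma}

\begin{proof}
On the closed set $\{\partial_sS\ge m\}$, the function $|\nabla S|$ does not vanish, and it tends to infinity with $|(p,q)|$. It therefore has a positive lower bound there. Since $\partial_sS$ is bounded, we can fix $\lambda>0$ such that
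\[
\partial_sS-\lambda|\nabla S|^2<m\qquad\text{everywhere}.
\]
This says that $\frac{\rmd}{\rmd s}S(s,p(s),q(s))<m$ along every solution of $(p,q)'=-\lambda\nabla S$, that is, of
\[
p'=-\lambda q-\lambda\nabla_pf,\qquad q'=-\lambda p-\lambda\nabla_qf .
\]
So it suffices to find a solution with $q(a)=q(b)=0$. The solution starting from $(p_a,0)$ at $s=a$ exists on $[a,b]$, and Duhamel's formula gives
\[
q(b)=-\sinh(\lambda(b-a))\,p_a+B(p_a),
\]
where $B:\R^N\to\R^N$ is continuous and bounded. By Brouwer's theorem, $B/\sinh(\lambda(b-a))$ has a fixed point $p_a$, and for this choice $q(b)=0$.
\end{proof}

Now consider the channel $\T\times[0,h]$ with coordinates $(x,y)$, and fix $T>0$. The \textit{winding} of the particle $z=(x,y)$, and the accumulated error on the circle at height $y$, are
\[
W(z):=\wP_1(z,T)-x,\qquad E(y):=\int_0^T\max_{x\in\T}|\psi(x,y,t)-\psi_*(x,y)|\,\rmd t .
\]

\begin{lemma}\label{lem:wind}
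Let $0\le a<b\le h$, and suppose that $\psi_*$ depends only on $y$ for $a\le y\le b$. Let $\bar V$ be the mean of $V:=-\psi_*'$ over $[a,b]$. Then every segment $\{x_0\}\times[0,h]$ contains points $z^+,z^-$ with $\Phi_2(z^\pm,T)\in[a,b]$ and
\[
W(z^+)\ge T\bar V-\frac{E(a)+E(b)}{b-a},\qquad W(z^-)\le T\bar V+\frac{E(a)+E(b)}{b-a}.
\]
\end{lemma}

\begin{proof}
We may take $x_0=0$. Replacing $\psi,\psi_*$ by $-\psi(-x,y,t),-\psi_*(-x,y)$ reflects the flow in $x$, so it is enough to find $z^+$. Extend $\psi$ smoothly to $\T\times\R\times[0,T]$ with compact support, and view it as periodic in $x\in\R$. Let $\Gamma:=\wP(\{0\}\times\R,T)$. The lines $y=0$ and $y=h$ are invariant. Hence $K:=\Gamma\cap\{a\le y\le b\}$ is non-empty and compact, and it consists of images of points of our segment. Fix any $m>\max_Kx$. We must show that
\begin{equation}\label{eq:goal}
T(b-a)\bar V-E(a)-E(b)\le m(b-a).
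\end{equation}

Let $\tau=T/N$. For $s\in[a,b]$ and $p,q\in\R^N$, set
\[
x_k=p_1+\dots+p_k,\qquad y_k=s-q_k,\qquad S(s,p,q)=p\cdot q-\tau\sum_{k=1}^N\psi(x_k,y_k,k\tau).
\]
Writing $u^k=u(x_k,y_k,k\tau)$, we have
\[
\partial_{q_k}S=p_k-\tau u_1^k,\qquad \partial_{p_k}S=q_k-\tau\sum_{j\ge k}u_2^j,\qquad \partial_sS=\tau\sum_{k}u_1^k .
\]
With $x_0=0$ and $y_{N+1}:=s$, it follows that wherever $\nabla S=0$,
\[
x_k-x_{k-1}=\tau u_1^k,\qquad y_{k+1}-y_k=\tau u_2^k\quad(1\le k\le N),\qquad\text{and}\qquad \partial_sS=x_N .
\]
This is a staggered Euler scheme. Indeed, the points $w_k=(x_k,y_{k+1})$ satisfy
\[
w_k=w_{k-1}+\tau u(w_{k-1},(k-1)\tau)+O(\tau^2),\qquad w_0=(0,y_1),\qquad w_N=(x_N,s).
\]
By the discrete Gr\"onwall inequality, $(x_N,s)$ lies within $C\tau$ of $\wP(w_0,T)\in\Gamma$, where $C$ depends only on $\psi$ and $T$. Outside a compact set $\Gamma$ is the $y$-axis, so it is at positive distance from $[m,\infty)\times[a,b]$. Hence, for large $N$, we have $\partial_sS=x_N<m$ wherever $\nabla S=0$.

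We now apply Lemma \ref{lem:mv}. When $q=0$, all the $y_k$ equal $s$, so we obtain real numbers $x_k,x_k'$ with
\[
\tau\sum_{k=1}^N\big[\psi(x_k,a,k\tau)-\psi(x_k',b,k\tau)\big]<m(b-a).
\]
With $\psi_*$ in place of $\psi$, the left side would equal $T(b-a)\bar V$. The error in this replacement is at most a Riemann sum for $E(a)+E(b)$. Letting $N\to\infty$ gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Replacing $\psi,\psi_*$ by $-\psi(\cdot,-t),-\psi_*$ reverses time, so we consider only $t=T>0$.

\smallskip
\noindent\textit{Step 1: Coordinates.} Passing to nearby orbits, we may assume that the two orbits lie in the interior of $M$. Each has a collar foliated by level curves of $\psi_*$, and the rest of $M$ consists of three annuli. So there is an orientation-preserving diffeomorphism $(\theta,\rho):M\to\T\times[0,1]$ such that $\psi_*$ depends only on $\rho$ near the two orbits. Write the area form as $J\,\rmd\theta\wedge\rmd\rho$, let $\bar J(\rho)$ be the mean of $J$ in $\theta$, and put
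\[
x=\frac1{\bar J(\rho)}\int_0^\theta J(\theta',\rho)\,\rmd\theta',\qquad y=\int_0^\rho\bar J(\rho')\,\rmd\rho' .
\]
Then $(x,y)$ is an area-preserving diffeomorphism onto a channel $\T\times[0,h]$. It preserves Hamilton's equations and the Poisson bracket $\nabla^\perp\psi\cdot\nabla\psi_*$, and hence $\|\psi-\psi_*\|_{\mathsf A}$. It changes the two quantities in the theorem by bounded factors.

The two orbits are now circles $y=\beta_1$ and $y=\beta_2$. Near them,
\[
\psi_*=\psi_*(y),\qquad \nabla^\perp\psi\cdot\nabla\psi_*=-V\,\partial_x\psi,\qquad V:=-\psi_*'.
\]
The period at height $y$ is $2\pi/|V(y)|$, and $2\pi y$ is the enclosed area up to an additive constant. So the choices below depend only on $\psi_*|_{\mathsf A}$. Label the orbits so that $\delta:=V(\beta_1)-V(\beta_2)>0$. Choose $\ell,\nu\in(0,1]$ so small that, for $I_i=[\beta_i,\beta_i+3\ell]$, the strips $\T\times I_i$ lie in $\mathsf A$ and in these neighborhoods, and
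\[
|V|\ge\nu,\qquad |V-V(\beta_i)|\le\delta/8\qquad\text{on }I_i .
\]
Set $\ve_0:=\nu\ell^2\delta/8$.

\smallskip
\noindent\textit{Step 2: Two good circles in each strip.} Every $g\in C^1(\T)$ satisfies $\max|g|\le\int_\T(|g|+|g'|)\,\rmd x$. Applying this to $\psi-\psi_*$ on each horizontal circle gives
\[
\int_{I_i}E(y)\,\rmd y\le\ve_0T/\nu .
\]
So there are $a$ in the first third of $I_i$ and $b$ in the last third with $E(a)+E(b)\le\ve_0T/(\nu\ell)$. Since $b-a\ge\ell$,
\[
\frac{E(a)+E(b)}{b-a}\le\frac{\delta T}8 .
\]

\smallskip
\noindent\textit{Step 3: Conclusion.} Fix $x_0$. Take $z^+$ from Lemma \ref{lem:wind} in the first strip, and $z^-$ from the same lemma in the second. Then
\begin{equation}\label{eq:stretch}
W(z^+)-W(z^-)\ge T\Big(V(\beta_1)-\frac\delta4\Big)-T\Big(V(\beta_2)+\frac\delta4\Big)=\frac{\delta T}2 .
\end{equation}
Since $W$ is periodic in $x$, the image of any bounded fundamental domain has diameter at least $\delta T/2-C$. Moreover, both points lie on $\{x_0\}\times[0,h]$, so
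\[
\int_0^h|\partial_y\wP_1(x_0,y,T)|\,\rmd y\ge\frac{\delta T}2 .
\]
Integrating over $x_0\in\T$ yields $\|\nabla\Phi(\cdot,T)\|_{L^1}\ge\pi\delta T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
A non-constant $V$ takes two different non-zero values, so Assumption 1 holds with $\mathsf A=M$, and no change of coordinates is needed. Normalize $\psi(t)-\psi_*$ to have mean zero. Poincar\'e's inequality gives $\|\psi-\psi_*\|_{M}\le C\sup_t\|u(t)-(V,0)\|_{L^1}$, and \eqref{eq:stretch} is the claim.
\end{proof}

\section{Global Estimates for Perturbed Shear Flows}

The global theorem \cite[Theorem 2.5]{DEJ} takes $\ve$ to be
\[
\|\psi-\psi_*\|_2:=\sup_{T\neq0}\frac1T\int_0^T\Big(\|\psi(t)-\psi_*\|_{L^1(M)}+\|\nabla\psi(t)-\nabla\psi_*\|_{L^2(M)}\Big)\rmd t .
\]
In the two examples below, $M=\T\times[0,1]$, $V(y)=1+y$ and $\psi_*=-y-y^2/2$.

\subsection{Transport by an accelerating wave}

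A weak wave traps the particles that move at nearly its own speed. If the wave accelerates slowly, it carries them across the streamlines. This is the classical phase stability of particle accelerators \cite{McM}, known in vortex dynamics as autoresonance \cite{FS}. With a suitable wave profile the motion is explicit.

\begin{proposition}\label{prop:bucket}
For each $0<\eta\le1/64$ there is a smooth $\psi$, equal to $\psi_*$ near $\partial M$, with $\sup_t\|\psi(t)-\psi_*\|_{C^k}\le C_k\eta$ for every $k$, such that at time $T=1/(2\eta)$
\[
\|\Phi_2(\cdot,T)-y\|_{L^2}\ge\tfrac14\eta^{1/4},\qquad
\|\wP_1(\cdot,T)-x-TV(\Phi_2(\cdot,T))\|_{L^2}\ge\tfrac1{16}\eta^{1/4}T .
\]
\end{proposition}

Under either notion of size, the hypotheses of \cite{DEJ} hold here with $\ve\le C\eta$. The bounds \eqref{eq:vert} and \eqref{eq:hor} would give $C\eta^{1/2}\log(1/\eta)$ and $C\eta^{1/2}T$, so both fail as $\eta\to0$.

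\begin{proof}
Fix $G\in C^\infty(\T)$ with $G'(\xi)=1-\xi$ for $|\xi|\le1$, and $\chi\in C_c^\infty(0,1)$ with $\chi=1$ on $[\frac18,\frac78]$. Set
\[
\psi=\psi_*(y)+\eta\,\chi(y)\,G(x-\phi(t)),\qquad \phi(t)=\tfrac54t+\tfrac12\eta t^2 .
\]
For a lifted trajectory $(X(t),Y(t))$, let
\[
\xi=X-\phi,\qquad \zeta=V(Y)-\phi'=Y-\tfrac14-\eta t .
\]
As long as $|\xi|\le1$ and $Y\in[\frac18,\frac78]$, we have $\dot X=V(Y)$ and $\dot Y=\eta(1-\xi)$. In other words,
\[
\dot\xi=\zeta,\qquad\dot\zeta=-\eta\,\xi ,
\]
and $\xi^2+\zeta^2/\eta$ is conserved. Consider the particles that start in the ellipse $\xi^2+\zeta^2/\eta<1$, which has area $\pi\sqrt\eta$. Inside the ellipse, $|\xi|<1$ and $|\zeta|<\frac18$, and hence $Y\in(\frac18,\frac78)$ for $0\le t\le T$. So these particles stay in it up to time $T$. For each of them,
\[
Y(T)-Y(0)=\tfrac12+\zeta(T)-\zeta(0)\ge\tfrac14 .
\]
Also, since $T\ge32$,
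\[
X(T)-X(0)-TV(Y(T))=-\tfrac12\eta T^2+\xi(T)-\xi(0)-T\zeta(T)\le-\tfrac T4+2+\tfrac T8\le-\tfrac T{16}.
\]
Squaring and integrating over the ellipse gives both bounds.
\end{proof}

\subsection{A late stirring}\label{sec:stir}

Lemma 2.7 of \cite{DEJ} asserts that, for $F\in C^1[0,1]$, the quantity
\[
\mathsf R_F(t):=\int_M\wP_1(z,t)\,F(\Phi_2(z,t))\,\rmd z-\int_0^t\!\!\int_Mu_1F(y)\,\rmd z\,\rmd s
\]
is bounded by $2\pi\|F'\|_{L^\infty}\int_0^t\|u_2\|_{L^1}\rmd s$. To see that this fails, let the shear run for a long time and then stir once.

Fix a smooth divergence-free field $w$, compactly supported in the interior of $M\times(0,1)$, such that the time-one map $\sigma$ of $(V,0)+w$ satisfies $d:=\|\sigma_2-y\|_{L^2}>0$. Let $u=(V,0)+w(\cdot,t-T)$. As $T\to\infty$,
\[
\|\psi-\psi_*\|_2=O(1/T),\qquad\int_0^{T+1}\|u_2\|_{L^1}\,\rmd s=O(1).
\]
At time $T+1$ we have $\wP_1=x+TV(y)+O(1)$ and $\Phi_2=\sigma_2(x+TV(y),y)$. Take $F(y)=y$. Since $\sigma$ preserves area, $\int\sigma_2=\int y$ and $\int\sigma_2^2=\int y^2$, so
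\[
\mathsf R_F(T+1)=T\int_M(1+y)(\sigma_2-y)\,\rmd z+O(1)=-\tfrac12d^2\,T+O(1).
\]
This is unbounded, contrary to the lemma. Likewise, the left side of \eqref{eq:hor} at time $T+1$ is $d\,T+O(1)$. Under the time-averaged hypothesis, then, $\sqrt\ve$ cannot be replaced by any quantity that tends to zero with $\ve$.

\begin{remark}
The proof of that lemma bounds an alternating sum of values of the stream function by its variation over one period. The points in the sum are ordered along a horizontal line of the cover, but they may be spread over many periods.
\end{remark}

\subsection{A global estimate on thin strips}

The following weaker form of \eqref{eq:hor} holds for all time. We state it for shear flows. If regular non-contractible level curves of $\psi_*$ foliate the annulus, action-angle coordinates reduce matters to this case.

\begin{theorem}\label{thm:global}
Let $\psi_*=\psi_*(y)$ on $\T\times[0,h]$, let $V=-\psi_*'$, and suppose that $\ve:=\|\psi-\psi_*\|_2\in(0,h^2)$. Define
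\[
D_t(y):=\min\Big\{\big|\wP_1(z,t)-z_1-tV(\Phi_2(z,t))\big|\ :\ y\le\Phi_2(z,t)\le y+\sqrt\ve\Big\}.
\]
Then, with $C$ depending only on $h$ and $\|V'\|_{L^\infty}$,
\[
\|D_t\|_{L^2(0,h-\sqrt\ve)}\le C\sqrt\ve\,|t|\qquad\text{for all }t\in\R .
\]
\end{theorem}

\begin{proof}
As before, take $t=T>0$. The particles that end in the strip $\T\times[y,y+\sqrt\ve]$ form a connected set. By Lemma \ref{lem:wind}, the continuous function $W-TV(\Phi_2(\cdot,T))$ takes on this set a value at least $-R(y)$ and a value at most $R(y)$, where
\[
R(y)=T\sqrt\ve\,\|V'\|_{L^\infty}+\frac{E(y)+E(y+\sqrt\ve)}{\sqrt\ve}.
\]
Hence $D_T\le R$. With $g=\psi-\psi_*$, the bound for $\max_x|g|$ from Step 2 and the inequalities of Minkowski and Poincar\'e give
\[
\|E\|_{L^2(0,h)}\le C\int_0^T\big(\|g\|_{L^2}+\|\partial_xg\|_{L^2}\big)\rmd t\le C\int_0^T\big(\|g\|_{L^1}+\|\nabla g\|_{L^2}\big)\rmd t\le C\ve T .
\]
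Therefore $\|R\|_{L^2}\le C\sqrt\ve\,T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} J. Brownfield, \textit{Stability of the Rankine vortex and perimeter growth in vortex patches}, arXiv:2511.09772.

\bibitem{Ch84} M. Chaperon, \textit{Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les syst\`emes hamiltoniens}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{298} (1984), 293--296.

\bibitem{Ch91} M. Chaperon, \textit{Lois de conservation et g\'eom\'etrie symplectique}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{312} (1991), 345--348.

\bibitem{DEJ} T. D. Drivas, T. M. Elgindi and I.-J. Jeong, \textit{Twisting in Hamiltonian flows and perfect fluids}, Invent. Math. \textbf{238} (2024), 331--370; arXiv:2305.09582.

\bibitem{E} T. M. Elgindi, \textit{Dynamics of ideal fluid flows}, arXiv:2511.16254.

\bibitem{F} A. Floer, \textit{Symplectic fixed points and holomorphic spheres}, Comm. Math. Phys. \textbf{120} (1989), 575--611.

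\bibitem{FS} L. Friedland and A. G. Shagalov, \textit{Resonant formation and control of 2D symmetric vortex waves}, Phys. Rev. Lett. \textbf{85} (2000), 2941.

\bibitem{LS} F. Laudenbach and J.-C. Sikorav, \textit{Persistance d'intersection avec la section nulle au cours d'une isotopie hamiltonienne dans un fibr\'e cotangent}, Invent. Math. \textbf{82} (1985), 349--357.

\bibitem{McM} E. M. McMillan, \textit{The synchrotron---a proposed high energy particle accelerator}, Phys. Rev. \textbf{68} (1945), 143--144.

\bibitem{N} N. S. Nadirashvili, \textit{Wandering solutions of the two-dimensional Euler equation}, Funct. Anal. Appl. \textbf{25} (1991), 220--221.

\bibitem{PPS} G. P. Paternain, L. Polterovich and K. F. Siburg, \textit{Boundary rigidity for Lagrangian submanifolds, non-removable intersections, and Aubry--Mather theory}, Mosc. Math. J. \textbf{3} (2003), 593--619.

\bibitem{P} L. Polterovich, \textit{Symplectic intersections and invariant measures}, Ann. Math. Qu\'ebec \textbf{38} (2014), 81--93.

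\bibitem{T} S. Tae, \textit{Twisting in one-dimensional periodic Vlasov--Poisson system}, arXiv:2412.16492.

\bibitem{V1} C. Viterbo, \textit{Symplectic homogenization}, J. \'Ec. polytech. Math. \textbf{10} (2023), 67--140.

\bibitem{V2} C. Viterbo, \textit{Non-convex Mather's theory and the Conley conjecture on the cotangent bundle of the torus}, arXiv:1807.09461.

\end{thebibliography}

\end{document}
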